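# A short proof that quasi-transitive graphs quasi-isometric to planar graphs are accessible

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacManus proved that a connected, locally finite, quasi-transitive graph that is quasi-isometric to a planar graph is accessible. We give a short proof, which shows directly that the cycle space is generated by cycles of bounded length. It uses planar duality in finite graphs, the Gomory–Hu tree, and the Dicks–Dunwoody theorem on nested cuts.

## 1. Introduction

A graph is *quasi-transitive* if its automorphism group has finitely many orbits of vertices. A connected, locally finite graph is *accessible* if, for some $n$, any two of its ends can be separated by deleting at most $n$ edges [TW].

**Theorem.** *Let $X_0$ be a connected, locally finite, quasi-transitive graph that is quasi-isometric to a connected planar graph. Then:*

*(a) the cycle space of $X_0$ over $\mathbb F_2$ is generated by cycles of bounded length;*

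*(b) $X_0$ is accessible.*

**Previous work.** Accessibility was proved for planar quasi-transitive graphs by Dunwoody [Du2] and again by Hamann [H2]. Esperet, Giocanti and Legrand-Duchesne [EGL] extended this to minor-excluded graphs. Hamann [H1], following Dunwoody [Du1], showed that (a) implies (b).

Part (b) is Theorem A of MacManus [M1], whose proof is the only previous one I know. The later extensions [Da, M4] are deduced from it. In its May 2026 form, that proof embeds the Freudenthal compactification in the sphere and decomposes the graph into highly connected parts. It then compares the faces of these parts with those of the whole graph, proves a coarse version of Whitney's unique embedding theorem, and applies the relative accessibility theory of the companion paper [M3]. Part (a) was known as a consequence of (b), through the classification in [M2].

**What is new.** The contribution is the proof. It uses none of the machinery just listed and assumes no accessibility theorem. Faces are considered only in finite plane graphs, and ends appear only in the last paragraph.

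Suppose that $C$ is a long circuit of the planar graph that is not a sum of shorter cycles. The argument has three steps.

1. Close to $C$ there are three concentric circuits, far apart from each other, each equal to $C$ modulo short cycles (§4).
2. The two outer circuits force every translate of the middle one to be covered by discs with short boundaries (§5).
3. These discs allow a counting argument to break the inside of the middle circuit into cuts of bounded size. They then turn one of these cuts into a short cycle, which bounds the length of $C$ (§§6–7).

**Borrowed ideas.** The counting argument (Lemma 4) is adapted from Hamann [H1]. The plan of using such an argument twice, first for cuts that come from Jordan curves, is in [M1], as is the reduction to bounded degree in Lemma 1. The use of Gomory–Hu trees for planar cycle bases is due to Hartvigsen and Mardon [HM]. The parity argument for coarse connectivity of bonds is Timár's [T].

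## 2. Preliminaries

Sets are added modulo 2. A *cycle* is a finite edge set in which every vertex has even degree, and its *length* is its cardinality. A *circuit* is a minimal nonempty cycle. Every cycle is a disjoint union of circuits. Distances between edge sets are distances between their vertex sets.

For a vertex set $A$ in a connected graph, $\delta A$ is the set of edges with exactly one end in $A$. We call $A$ a *cut* if $\delta A$ is finite, and $|\delta A|$ is its *size*. A finite edge set has the form $\delta A$ if and only if it meets every cycle evenly. A cut $A$ is a *bond* if $\delta A$ is minimal among nonempty sets of this form. Equivalently, $A$ and its complement $A^c$ are nonempty and connected. Two cuts $A,B$ are *nested* if one of $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ is empty.

We use two classical theorems. Loops and parallel edges are allowed in both.

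**Dicks–Dunwoody** [DD, Theorem II.2.20]. *If a group $H$ acts on a connected graph, not necessarily locally finite, then there is an $H$-invariant family of pairwise nested bonds such that every cut is a finite Boolean combination of its members.*

**Gomory–Hu** [GH]. *For every finite connected graph there is a tree $T$ on the same vertex set such that, for each edge $pq$ of $T$, each component of $T-pq$ is a cut of minimum size separating $p$ from $q$ in the graph.*

### A common vertex set

We may assume that $X_0$ is infinite.

**Lemma 1.** *There are connected graphs $\Gamma\subseteq X$ with the same vertex set, a group $G$ acting quasi-transitively on $X$, and an integer $\lambda\ge1$, such that:*

- *$\Gamma$ is planar and has bounded degree;*
- *the ends of every edge of $X$ are at distance at most $\lambda$ in $\Gamma$;*
- *$X_0\subseteq X$, and some quasi-isometry $\psi\colon V(X)\to V(X_0)$ is the identity on $V(X_0)$.*

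*Proof.* Let $\varphi$ be a quasi-isometry from $X_0$ to a planar graph, taking vertices to vertices. For each edge $xy$ of $X_0$ choose a geodesic from $\varphi(x)$ to $\varphi(y)$, and let $\Gamma_0$ be the union of these paths. They have bounded length, so $\varphi\colon X_0\to\Gamma_0$ is a quasi-isometry. The edges whose paths contain a given vertex form a set of bounded diameter in $X_0$, so $\Gamma_0$ has bounded degree.

Let $\psi$ be a quasi-inverse of $\varphi\colon X_0\to\Gamma_0$. Its fibres have size at most some $N$. For each $x\in V(X_0)$, attach $N-|\psi^{-1}(x)|$ new leaves at $\varphi(x)$ and let $\psi$ send them to $x$. This gives a planar graph $\Gamma$ and a quasi-isometry $\psi\colon\Gamma\to X_0$ whose fibres all have size $N$.

Identify $V(\Gamma)$ with $V(X_0)\times\{1,\dots,N\}$ so that $\psi$ is the projection, and identify $V(X_0)$ with the first layer. Let $G=\operatorname{Aut}(X_0)$ act on the first coordinate. Take as edges of $X$ the edges of $X_0$ and all $G$-translates of edges of $\Gamma$. Since $\psi$ is an equivariant quasi-isometry, the ends of these edges are at bounded distance in $\Gamma$. ∎

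From now on **all distances $d$ are measured in $\Gamma$, and cuts and $\delta$ refer to $X$**, unless stated otherwise. Constants, and the word "bounded", may depend on the data of Lemma 1, but not on the circuit or group element under discussion. Let $\Delta$ be the maximum degree of $\Gamma$. Since $d_X\le d\le\lambda d_X$, the graph $X$ has bounded degree and

$$d(x,y)/\lambda\le d(gx,gy)\le\lambda\, d(x,y)\qquad(g\in G).\tag{1}$$

For each edge $e$ of $X$ choose a path $\pi(e)$ in $\Gamma$ with the same ends and of length at most $\lambda$, taking $\pi(e)=e$ if $e\in E(\Gamma)$. Extend $\pi$ additively. If $c$ is a cycle of $X$, then $\pi(c)$ is a cycle of $\Gamma$ of length at most $\lambda|c|$, and

$$c=\pi(c)+\sum_{e\in c}\bigl(e+\pi(e)\bigr).\tag{2}$$

Each $e+\pi(e)$ is a cycle of length at most $\lambda+1$ and diameter at most $\lambda$.

### Regions

Draw $\Gamma$ in the sphere, as one can any countable graph whose finite subgraphs are planar [DS]. We only use the induced drawings of finite subgraphs, so accumulation points are irrelevant.

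Each edge of $\Gamma$ has two *sides*. Given a finite subgraph of $\Gamma$, every side lies in one of its faces. A *region* is a union of faces of a finite subgraph, identified with the set of sides it contains. Its boundary $\partial R$ is the set of edges with exactly one side in $R$.

Any finitely many regions are unions of faces of a single finite connected subgraph. Finite planar duality therefore gives the following facts.

- Regions form a Boolean algebra, $\partial R$ is a cycle, and $\partial(R+R')=\partial R+\partial R'$.
- Every cycle of $\Gamma$ is the boundary of exactly two regions, which are complementary. We say that it *separates* what lies in one from what lies in the other.

We also note, directly from the definition, that

$$\text{every edge of }\partial(R\cap R')\text{ lies in }\partial R\cup\partial R'\text{ and has a side in }R\cap R'.\tag{3}$$

Call a circuit of $\Gamma$ *irreducible* if it is not a sum of shorter cycles of $\Gamma$. The irreducible circuits generate the cycle space of $\Gamma$, and our task is to bound their length. An irreducible circuit is isometrically embedded, because a shortcut would express it as a sum of two shorter cycles.

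**Lemma 2.** *If a finite connected subgraph $K\subseteq\Gamma$ contains an irreducible circuit $C$, then $K$ has two faces that are separated by $C$ but by no shorter cycle of $K$.*

*Proof.* Let $T$ be a Gomory–Hu tree of the dual of $K$, and write $C=\partial R$ with $R$ a set of faces. For each edge $f$ of $T$ with exactly one end in $R$, let $R_f$ be a component of $T-f$. The sets $R$ and $\sum_f R_f$ have the same coboundary in $T$, so they are equal or complementary. Hence $C=\sum_f\partial R_f$. By irreducibility, $|\partial R_f|\ge|C|$ for some $f$. The ends of this $f$ are the required faces. ∎

## 3. Two consequences of symmetry

Neither lemma in this section uses planarity.

**Lemma 3.** *For every $w$ there is $r\geq1$ with the following property. If a set of at most $w$ edges of $\Gamma$ meets every circuit of $\Gamma$ of length at most $r$ evenly, then it meets every cycle of $\Gamma$ evenly.*

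*Proof.* We first prove this with $X$ in place of $\Gamma$, by induction on $w$. The case $w=0$ is trivial. Suppose that $r'$ works for $w-1$. We will choose $r\ge r'$.

If the given set splits into two nonempty parts at distance greater than $\lambda r'$, then no circuit of length at most $r'$ meets both. The induction hypothesis then applies to each part. The sets of at most $w$ edges that do not split in this way have bounded diameter, so they lie in finitely many $G$-orbits. For a representative of each orbit, choose a circuit meeting it oddly, if there is one. Take $r$ to be at least the length of each chosen circuit. This proves the statement for $X$.

Now let $z\subseteq E(\Gamma)$ with $|z|\le w$, and put $\tilde z=\{e\in E(X):|\pi(e)\cap z|\text{ is odd}\}$. The size of $\tilde z$ is bounded in terms of $w$, and $|c\cap\tilde z|\equiv|\pi(c)\cap z|\pmod 2$ for every cycle $c$ of $X$. Since $\pi$ multiplies lengths by at most $\lambda$ and fixes the cycles of $\Gamma$, the statement for $z$ follows from that for $\tilde z$. ∎

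An edge set is *$D$-connected* if it cannot be split into two nonempty parts at distance greater than $D$.

**Lemma 4** (after Hamann). *Let $H\le G$, and let $F\subseteq E(X)$ be a union of finitely many $H$-orbits. Suppose there is $D$ such that $\delta A$ is $D$-connected for every bond $A$ with $\delta A\subseteq F$. Then there is $n$ such that every cut $A$ with $\delta A\subseteq F$ is a finite Boolean combination of cuts $A_i$ with $\delta A_i\subseteq F$ and $|\delta A_i|\le n$.*

*Proof.* Contract all edges of $X$ outside $F$, keeping parallel edges. The cuts and bonds of the resulting graph correspond to the cuts and bonds $A$ of $X$ with $\delta A\subseteq F$. Let $\mathcal E$ be the family given by the Dicks–Dunwoody theorem, and let $\mathcal E_k$ consist of its members of size at most $k$. It suffices to bound the number of $H$-orbits in $\mathcal E_k$ independently of $k$.

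For an oriented edge $e=(x,y)$, let $\mathcal E_k(e)$ be the set of $A\in\mathcal E_k$ that $e$ *leaves*, meaning that $x\in A$ and $y\notin A$. By nestedness this is a chain under inclusion. It is finite, because the sets $\delta A$ contain $e$ and have diameter bounded in terms of $k$ and $D$.

We claim that every $A\in\mathcal E_k$ is the least element of $\mathcal E_k(e)\cap\mathcal E_k(e')$ for some oriented edges $e,e'$ of $F$ with $d(e,e')\le D$. Such pairs lie in finitely many $H$-orbits, so the claim proves the lemma.

If $A$ is least in some $\mathcal E_k(e)$, take $e'=e$. Otherwise, for each $e$ leaving $A$, let $A_e$ be the predecessor of $A$ in $\mathcal E_k(e)$. The $A_e$ cannot all be the same bond $A'$. If they were, then $\delta A\subseteq\delta A'$, and so $\delta A=\delta A'$, which is impossible since $\emptyset\ne A'\subsetneq A$. By $D$-connectedness, there are therefore $e,e'$ leaving $A$ with $d(e,e')\le D$ and $A_e\ne A_{e'}$.

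Suppose that some $B\subsetneq A$ lies in $\mathcal E_k(e)\cap\mathcal E_k(e')$. Then $B\subseteq A_e\subsetneq A$, so $e'$ leaves $A_e$, and hence $A_e\subseteq A_{e'}$. By symmetry $A_e=A_{e'}$, a contradiction. This proves the claim. ∎

## 4. Long irreducible circuits have collars

For a circuit $C$ and the constant $\rho$ below, let $K_C$ be the subgraph of $\Gamma$ induced by the vertices within distance $\rho$ of $C$.

**Lemma 5.** *There is a constant $\rho$ such that, for every irreducible circuit $C$ with $|C|>4\rho+2$, the graph $K_C$ contains circuits $C_-,C_0,C_+$ with the following properties.*

*(i) They are pairwise at distance greater than $3\lambda^2$, and $C_0$ separates $C_-$ from $C_+$.*

*(ii) Each differs from $C$ by a sum of cycles of $K_C$ of length at most $4\rho+2$.*

*Proof.* Put $k=\Delta(3\lambda^2+1)$ and $w=2k$. Take $r$ from Lemma 3, and put $\rho=(w+1)r$. Let $p,q$ be faces of $K_C$ given by Lemma 2.

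We first show that $p$ and $q$ are at distance greater than $w$ in the dual of $K_C$. Suppose not, and let $z$ be the set of at most $w$ edges crossed by a shortest dual path between them. Then $z$ meets $C$ oddly and every shorter cycle of $K_C$ evenly. For some $j\in\{0,\dots,w\}$, no edge of $z$ has its distance from $C$ in the interval $(jr,(j+1)r]$. Let $z'$ consist of the edges of $z$ at distance at most $jr$ from $C$. A circuit of $\Gamma$ of length at most $r$ that contains an edge of $z'$ lies in $K_C$ and contains no edge of $z\setminus z'$. So it meets $z'$ evenly. But $C$ meets $z'$ oddly, contradicting Lemma 3.

For $0\le i\le w$, let $R_i$ be the union of the faces at dual distance at most $i$ from $p$. The cycles $\partial R_i$ are edge-disjoint, and each separates $p$ from $q$. For $i<j$, any path in $\Gamma$ from $\partial R_i$ to $\partial R_j$ meets each of $\partial R_i,\dots,\partial R_j$, while each vertex lies on at most $\Delta$ of these cycles. Hence $\partial R_0,\partial R_k,\partial R_{2k}$ are pairwise at distance greater than $3\lambda^2$. By parity, each contains a circuit separating $p$ from $q$. Three disjoint circuits separating $p$ from $q$ are concentric. Naming them $C_-,C_0,C_+$ in order gives (i).

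For (ii), join each vertex $x$ of $K_C$ to $C$ by a shortest path $P_x$. For an edge $xy$ of $K_C$, the ends of $P_x$ and $P_y$ on $C$ are joined by an arc $I_{xy}$ of $C$ of length at most $2\rho+1$, because $C$ is isometrically embedded. Thus $xy+P_x+P_y+I_{xy}$ is a cycle of $K_C$ of length at most $4\rho+2$.

Sum these cycles over the edges of $C_i$, where $i\in\{-,0,+\}$. The paths $P_x$ cancel, leaving $C_i$ plus a cycle contained in $C$. So the sum is $C_i$ or $C_i+C$. It cannot be $C_i$, since $C_i$ separates $p$ from $q$ and none of the summands does. ∎

Fix such a *collar* $C_-,C_0,C_+$ for each such $C$, and put

$$F_C=\{e\in E(X): d(e,C_0)\le\lambda\},\qquad s=\lambda(4\rho+2),\qquad a=\lambda(\rho+2\lambda).$$

By (1), for every $g\in G$, all vertices of $gF_C$ and of $\pi(gC_\pm)$ lie within distance $a$ of $gC$.

## 5. Translates of a collar are covered by small discs

A short circuit can cut off only a bounded piece of a translate of an irreducible circuit. The next lemma makes this precise. We regard a closed disc bounded by a circuit also as a region.

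**Lemma 6.** *There are constants $L,b,t$ with the following property. Let $C$ be irreducible with $|C|>2L$, let $g\in G$, and let $Z$ be a circuit of $\Gamma$ with $|Z|\le s$. Then exactly one closed disc $B$ bounded by $Z$ contains at most $L$ vertices of $gC$. Moreover:*

*(i) every vertex in $B$ within distance $a$ of $gC$ is within distance $b$ of $Z$;*

*(ii) if $R$ is a region and all vertices of $\partial R$ are within distance $a$ of $gC$, then $|\partial(R\cap B)|\le t$.*

We call such a disc $B$ *small for $gC$*. In particular, the boundary of a small disc has length at most $s$.

*Proof.* By (1), the vertices $v$ of $C$ with $d(gv,Z)\le a$ are pairwise at distance at most $\lambda(2a+s)$. Since $C$ is isometrically embedded, they lie in an arc $I$ of $C$ with at most $L=2\lambda(2a+s)+1$ vertices. Take $I$ empty if there are no such vertices.

Consecutive vertices of $g(C-I)$ are at distance at most $\lambda\le a$, so they are joined by paths in $\Gamma$ that miss $Z$. They therefore all lie in one open disc bounded by $Z$, and there are more than $L$ of them. The complementary closed disc is $B$.

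Suppose that $x\in B$ and $d(x,gv)\le a$ for a vertex $v$ of $C$. Either $gv\in B$, or a geodesic from $x$ to $gv$ meets $Z$. In both cases $v\in I$. Hence $d(x,Z)\le b:=2a+\lambda L$, proving (i).

For (ii), all vertices of $\partial(R\cap B)$ lie within distance $b$ of $Z$, by (3) and (i). Since $\Gamma$ has bounded degree, this bounds its length. ∎

The following lemma is the key step. It replaces the coarse Whitney theorem of [M1].

**Lemma 7.** *There is a constant $\ell\ge\max(4\rho+2,2L)$ such that the following holds. If $C$ is irreducible with $|C|>\ell$, if $g\in G$, and if $e\in gF_C\cap E(\Gamma)$, then each side of $e$ lies in a disc that is small for $gC$.*

*Proof.* Let $C$ be irreducible with $|C|>\max(4\rho+2,2L)$, and suppose that a side $y$ of $e$ lies in no disc small for $gC$. We bound $|C|$. Put $c_\pm=\pi(gC_\pm)$, and let $R_\pm$ be the region with boundary $c_\pm$ that does not contain $y$.

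We first show that $R_-\cap R_+=\emptyset$. Let $S$ be the connected subgraph of $\Gamma$ formed by the $\lambda$-neighbourhood of $C_0$, the circuit $C_-$, and a shortest path from $C_0$ to $C_-$. This path stays on the $C_-$ side of $C_0$. So Lemma 5(i) gives $d(S,C_+)>3\lambda^2-\lambda\ge2\lambda^2$, and hence $d(gS,gC_+)>2\lambda$.

The edge $e$ has an end in $gS$. Together with the paths $\pi(gf)$ for $f\in E(S)$, it forms a connected subgraph of $\Gamma$ that contains $c_-$ and has no vertex on $c_+$. Since $y\notin R_+$, no edge of $c_-$ has a side in $R_+$. Symmetrically, no edge of $c_+$ has a side in $R_-$. By (3), the region $R_-\cap R_+$ has empty boundary. It omits $y$, so it is empty.

By Lemma 5(ii), $c_-+c_+$ is a sum of circuits $Z_j$ of $\Gamma$ of length at most $s$. Let $B_j$ be the disc bounded by $Z_j$ that is small for $gC$. The regions $R_-+R_+$ and $\sum_jB_j$ have the same boundary and both omit $y$, so they are equal. Intersecting with $R_-$ gives

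$$R_-=\sum_j\,(R_-\cap B_j).$$

By Lemma 6(ii), $c_-$ is therefore a sum of cycles of length at most $t$. By (2), $gC_-$ is a sum of cycles of $X$ of bounded length. Applying $g^{-1}$ and then $\pi$ shows that $C_-$ is a sum of cycles of $\Gamma$ of bounded length. By Lemma 5(ii), so is $C$. Since $C$ is irreducible, $|C|$ is bounded. ∎

Call an irreducible circuit *long* if its length exceeds $\ell$.

## 6. Decomposing the inside of a collar

**Lemma 8.** *There is a constant $n$ such that, for every long irreducible circuit $C$, every cut $A$ with $\delta A\subseteq F_C$ is a finite Boolean combination of cuts $A_i$ with the following properties: $|\delta A_i|\le n$, and each side of each edge of $\delta A_i\cap E(\Gamma)$ lies in a disc that is small for $C$.*

*Proof.* We group the translates of long irreducible circuits into classes that agree about which discs are small. We then apply Lemma 4 to each class.

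**The classes.** Consider all pairs $(g,C)$ with $g\in G$ and $C$ long and irreducible. Call $(g,C)$ and $(g',C')$ *linked* if $gC$ and $g'C'$ share more than $2L$ vertices. Linked pairs have the same small discs. Indeed, if they chose opposite discs for some circuit $Z$, each disc would contain at most $L$ of their common vertices.

A *sheet* is a class of the equivalence relation generated by linking. All members of a sheet have the same small discs. The group $G$ permutes the sheets, by $h(g,C)=(hg,C)$. For a sheet $\sigma$, put

$$V_\sigma=\bigcup_{(g,C)\in\sigma}V(gC),\qquad F_\sigma=\bigcup_{(g,C)\in\sigma}gF_C .$$

Each vertex $x$ lies in $V_\sigma$ for only finitely many $\sigma$. To see this, note that a translate $gC$ through $x$ contains a set of $2L+1$ vertices within distance $\lambda L$ of $x$. There are finitely many such sets, and each determines the sheet.

Consequently $G$ has finitely many orbits on the pairs $(x,\sigma)$ with $x\in V_\sigma$. So there are finitely many orbits of sheets, and the stabiliser $G_\sigma$ has finitely many orbits on $V_\sigma$. It also has finitely many orbits on $F_\sigma$, which lies within distance $a$ of $V_\sigma$.

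**Bonds in $F_\sigma$ are $D$-connected, where $D=2b+s$.** Suppose that $A$ is a bond with $\delta A=P\sqcup Q\subseteq F_\sigma$, where $P,Q$ are nonempty and $d(P,Q)>D$. We show that $P$ meets every cycle of $X$ evenly, which contradicts the minimality of $\delta A$.

A cycle $e+\pi(e)$ meets $\delta A$ evenly, and it cannot meet both $P$ and $Q$ because $D\ge\lambda$. So it meets $P$ evenly. By (2), it remains to consider a cycle $\partial R$ of $\Gamma$.

For each side of each edge of $P\cap E(\Gamma)$, Lemma 7 gives a disc that contains it and is small for $\sigma$. Let $U$ be the union of these finitely many discs. By Lemma 6(i), two edges of $F_\sigma\cap E(\Gamma)$ in the same small disc are at distance at most $D$. Thus $U$ contains both sides of every edge of $P\cap E(\Gamma)$, and no side of any edge of $Q\cap E(\Gamma)$. It follows that

$$\partial R\cap P=\partial(R\cap U)\cap\delta A.$$

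The right-hand side has even size, because $\partial(R\cap U)$ is a cycle.

**Conclusion.** Lemma 4 now applies to $G_\sigma$ and $F_\sigma$. Since there are finitely many orbits of sheets, one value of $n$ works for all of them. Given $C$, take the sheet $\sigma$ containing $(1,C)$, so that $F_C\subseteq F_\sigma$. The cuts $A_i$ from Lemma 4 satisfy $\delta A_i\subseteq F_\sigma$. By Lemma 7, the sides of their edges in $\Gamma$ lie in discs small for $\sigma$, and hence small for $C$. ∎

## 7. Proof of the theorem

**Part (a).** Let $C$ be an irreducible circuit with $|C|>\max(\ell,s,t)$. We show that $|C|\le2ns$.

Let $A$ be the set of vertices in one of the open discs bounded by $C_0$. If $e\in\delta A$, then $\pi(e)$ meets $C_0$, so $\delta A\subseteq F_C$. Write $A$ as a Boolean combination of cuts $A_1,\dots,A_m$ as in Lemma 8.

Let $E_0$ be the finite set of edges of $\Gamma$ that have an end on $C_0$ or belong to some $\delta A_i$. By Lemmas 7 and 8, for each side of each edge of $E_0$ we may choose a disc that contains it and is small for $C$. Let $K$ be a finite connected subgraph of $\Gamma$ containing $K_C$, $E_0$ and the boundaries of the chosen discs. By Lemma 2, there are faces $p,q$ of $K$ separated by $C$ but by no shorter cycle of $K$. By Lemma 5(ii), $C_0$ also separates them.

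Neither $p$ nor $q$ lies in a chosen disc $B$. If exactly one did, then $\partial B$ would separate them, although $|\partial B|\le s<|C|$. If both did, write $C=\partial R$. Then $\partial(R\cap B)$ would separate them, although it has length at most $t<|C|$ by Lemma 6(ii).

Choose vertices $u$ and $v$ on the boundaries of $p$ and $q$ respectively. These boundaries contain no edge of $E_0$, so $u$ and $v$ are not on $C_0$. Hence exactly one of $u,v$ lies in $A$, and therefore some $A_i$ contains exactly one of them.

Let $U$ be the union of the at most $2n$ discs chosen for the edges of $\delta A_i\cap E(\Gamma)$. The boundary of a face of $K$ outside $U$ is connected and contains no edge of $\delta A_i$. So its vertices lie either all in $A_i$ or all outside $A_i$. Let $W$ be the union of the faces of the first kind. Faces of different kinds cannot share an edge, so $\partial W\subseteq\partial U$. Exactly one of $p,q$ lies in $W$. Therefore

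$$|C|\le|\partial W|\le|\partial U|\le2ns.$$

Thus the cycle space of $\Gamma$ is generated by cycles of bounded length. By (2), so is that of $X$. Finally, replace each edge $xy$ of $X$ by a geodesic in $X_0$ from $\psi(x)$ to $\psi(y)$. This defines an additive map that fixes every cycle of $X_0$ and sends cycles of bounded length to cycles of bounded length. Part (a) follows.

**Part (b).** Choose $D'$ such that the cycle space of $X$ is generated by cycles of diameter at most $D'$. Suppose that a bond has $\delta A=P\sqcup Q$, with $P,Q$ nonempty and $d(P,Q)>D'$. Then $P$ meets every generator evenly, and hence every cycle, contradicting the minimality of $\delta A$. So Lemma 4 applies with $H=G$ and $F=E(X)$. It gives $n'$ such that every cut of $X$ is a finite Boolean combination of cuts of size at most $n'$.

Given two distinct ends of $X_0$, choose a cut $A_0$ of $X_0$ separating them. Since $\psi$ is a quasi-isometry between locally finite graphs, $\psi^{-1}(A_0)$ is a cut of $X$. Decompose it as above and intersect with $V(X_0)$. This expresses $A_0$ as a finite Boolean combination of cuts of $X_0$ of size at most $n'$. One of these separates the two ends, since otherwise $A_0$ would not. Hence $X_0$ is accessible. ∎

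## References

[Da] J. Davies, *String graphs are quasi-isometric to planar graphs*, arXiv:2510.19602.

[DD] W. Dicks and M. J. Dunwoody, *Groups Acting on Graphs*, Cambridge University Press, 1989.

[DS] G. A. Dirac and S. Schuster, *A theorem of Kuratowski*, Indag. Math. 16 (1954), 343–348.

[Du1] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985), 449–457.

[Du2] M. J. Dunwoody, *Planar graphs and covers*, arXiv:0708.0920.

[EGL] L. Esperet, U. Giocanti and C. Legrand-Duchesne, *The structure of quasi-transitive graphs avoiding a minor with applications to the domino problem*, arXiv:2304.01823.

[GH] R. E. Gomory and T. C. Hu, *Multi-terminal network flows*, J. Soc. Indust. Appl. Math. 9 (1961), 551–570.

[H1] M. Hamann, *Accessibility in transitive graphs*, Combinatorica 38 (2018), 847–859.

[H2] M. Hamann, *Planar transitive graphs*, Electron. J. Combin. 25 (2018), P4.8.

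[HM] D. Hartvigsen and R. Mardon, *The all-pairs min cut problem and the minimum cycle basis problem on planar graphs*, SIAM J. Discrete Math. 7 (1994), 403–418.

[M1] J. P. MacManus, *Accessibility, planar graphs, and quasi-isometries*, arXiv:2310.15242, version of May 2026.

[M2] J. P. MacManus, *A note on quasi-transitive graphs quasi-isometric to planar (Cayley) graphs*, arXiv:2407.13375.

[M3] J. P. MacManus, *Relative accessibility for graphs*, arXiv:2605.12629.

[M4] J. P. MacManus, *Minor exclusion and planar rigidity*, arXiv:2610.12576.

[T] Á. Timár, *Cutsets in infinite graphs*, Combin. Probab. Comput. 16 (2007), 159–166.

[TW] C. Thomassen and W. Woess, *Vertex-transitive graphs and accessibility*, J. Combin. Theory Ser. B 58 (1993), 248–268.
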